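\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{trace}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{\bf The Algebraic Degree of Quadratic Optimization\\ on the Stiefel Manifold}
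\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The heterogeneous quadratics problem asks for an orthonormal $k$-frame in $n$-space that minimizes a sum of $k$ quadratic forms, one for each vector. Its number of complex critical points was known in small cases, mostly from numerical computation. We give a determinantal formula for this number for all $k$ and $n$. For fixed $k$ it is a polynomial in $n$ of degree $\binom{k+1}{2}$, which we list for $k\le 4$. This confirms a conjecture of Friedman and Ho\c{s}ten for $k=2$, and proves their observation that diagonal data give the same count. The formula also gives the algebraic degree of a generic quadratic program on the Stiefel manifold and the generic Euclidean distance degree of that manifold.
\end{abstract}

\section{Introduction}

The orthonormal $k$-frames in $\CC^n$ form the \emph{Stiefel variety}
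\[
V_{k,n}=\{Z\in\CC^{n\times k}\,:\,Z^\top Z=\mathrm{Id}_k\}.
\]
We set $m=\binom{k+1}{2}$ throughout. The variety $V_{k,n}$ is smooth of dimension $nk-m$ when $n\ge k$, and it is empty when $n<k$. Write $z_1,\dots,z_k$ for the columns of $Z$. For symmetric $n\times n$ matrices $A_1,\dots,A_k$, the \emph{heterogeneous quadratics problem} \cite{BMTZ} is
\begin{equation}\label{eq:problem}
\textrm{minimize}\quad \sum_{i=1}^k z_i^\top A_iz_i\quad\textrm{subject to}\quad Z\in V_{k,n}(\mathbb R).
\end{equation}
Its \emph{algebraic degree} $N(k,n)$ is the number of complex critical points for generic $A_1,\dots,A_k$. For $k=1$ these are the unit eigenvectors of $A_1$, so $N(1,n)=2n$.

Friedman and Ho\c{s}ten \cite[Section 4]{FH} initiated the study of $N(k,n)$. They identified \eqref{eq:problem} with generic linear optimization over the flag variety $\mathrm{Fl}(1,\dots,k;n)$ in projection coordinates. Thus $N(k,n)/2^k$ is the linear optimization degree \cite{MRWW} of that variety. They computed small values numerically and conjectured a formula for $k=2$. They also found in experiments that generic diagonal matrices $A_i$ give the same count, and they showed that the diagonal count is $40$ for $(k,n)=(2,3)$. We know of no earlier formula for any $k\geq 2$. The general count of Nie and Ranestad \cite{NR} does not apply, because the equations of $V_{k,n}$ are special: it gives $2^m\binom{nk}{m}$, which is $160$ for $(k,n)=(2,3)$.

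We determine $N(k,n)$ in all cases. Square brackets denote the extraction of a coefficient. For $i,j\ge0$, let
\begin{equation}\label{eq:mu}
\mu_{ij}=[x^{2j+1}]\;(x-x^2)^i(1+2x)^n .
\end{equation}
For $0\le b\le k/2$ and variables $y=(y_1,\dots,y_b)$, define a $k\times k$ matrix and a power series:
\[
B_b(y)=\begin{bmatrix}
\mu_{0,0}&\cdots&\mu_{0,k-2}&\mu_{0,k-1}\\
\vdots&&\vdots&\vdots\\
\mu_{k-b-1,0}&\cdots&\mu_{k-b-1,k-2}&\mu_{k-b-1,k-1}\\
y_1^{2k-2}&\cdots&y_1^2&1\\
\vdots&&\vdots&\vdots\\
y_b^{2k-2}&\cdots&y_b^2&1
\end{bmatrix},
\]
\[
\Theta_b(y)=\prod_{l=1}^b\frac{(1+2y_l)^{n-1}(1-y_l)^k}{1-2y_l}\;\prod_{1\le l<l'\le b}\frac{1}{\bigl(1-(y_l-y_{l'})^2\bigr)(1-y_l-y_{l'})}.
\]

\begin{theorem}\label{thm:main}
For all $k,n\ge1$, the algebraic degree of \eqref{eq:problem} is
\begin{equation}\label{eq:main}
N(k,n)=\sum_{b=0}^{\lfloor k/2\rfloor}2^b\,\bigl[y_1^{k-2}y_2^{k-3}\cdots y_b^{k-b-1}\bigr]\;\Theta_b(y)\det B_b(y).
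\end{equation}
The term with $b=0$ is $\det(\mu_{ij})_{0\le i,j<k}$.
\end{theorem}

The same number governs several other problems on the Stiefel manifold.

\begin{theorem}\label{thm:same}
Each of the following functions has exactly $N(k,n)$ critical points on $V_{k,n}$, all of them nondegenerate:
\begin{enumerate}
\item the objective of \eqref{eq:problem}, for generic symmetric or generic diagonal $A_1,\dots,A_k$;
\item a generic quadratic form, or a generic quadratic polynomial, in the entries of $Z$;
\item the weighted squared distance $\sum_{r,i}w_{ri}(z_{ri}-u_{ri})^2$, for generic weights $w$ and data $u$.
\end{enumerate}
\end{theorem}

The last item says that $N(k,n)$ is the generic Euclidean distance (ED) degree \cite{OSS} of $V_{k,n}$. With unit weights the ED degree is only $2^k$ \cite{LLY}. The degree of $V_{k,n}$ itself was found by Brysiewicz and Gesmundo \cite{BG}. Our next result describes the dependence on $n$.

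\begin{theorem}\label{thm:poly}
There are integers $c_{k,j}\ge0$ such that
\[
N(k,n)=\sum_{j=k}^{m}c_{k,j}\binom nj\qquad\textrm{for all } n\ge1.
\]
The leading term of this polynomial in $n$ is $(2n)^m\big/\bigl(1!!\cdot3!!\cdots(2k-1)!!\bigr)$.
\end{theorem}

Finally, we evaluate \eqref{eq:main} for frames with at most four columns. The first line below is the conjecture of Friedman and Ho\c{s}ten.

\begin{theorem}\label{thm:small}
For all $n\ge1$,
\begin{align*}
N(2,n)&=8\bigl(1^2+2^2+\dots+(n-1)^2\bigr),\\
N(3,n)&=80\tbinom n3+640\tbinom n4+1536\tbinom n5+1024\tbinom n6,\\
N(4,n)&=1920\tbinom n4+47616\tbinom n5+390144\tbinom n6+1458176\tbinom n7\\
&\qquad+2686976\tbinom n8+2359296\tbinom n9+786432\tbinom n{10}.
\end{align*}
\end{theorem}

All of these results count complex solutions. We do not determine how many of them can be real.

The proof moves the problem from the frames to the Lagrange multipliers, whose space does not depend on $n$. In Section~\ref{sec:opt}, we prove Theorem~\ref{thm:same} and write $N(k,n)$ as an Euler characteristic on the space of multipliers (Proposition~\ref{prop:cayley}). In Section~\ref{sec:lg}, we compactify that space to the Lagrangian Grassmannian, where $n$ enters only as an exponent (Proposition~\ref{prop:integral}). This gives Theorem~\ref{thm:poly}. Section~\ref{sec:infinity} contains the main geometric step: we replace a singular hyperplane section of the Lagrangian Grassmannian by a sum of smooth varieties, indexed by the dimension $b$ of an isotropic subspace of $\CC^k$ (Proposition~\ref{prop:sieve}). We integrate over these varieties in Section~\ref{sec:formula} to obtain Theorem~\ref{thm:main}, and we derive Theorem~\ref{thm:small} in Section~\ref{sec:small}.

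\section{Quadratic Optimization}\label{sec:opt}

We begin with a statement about an arbitrary smooth affine variety. Counting critical points by an Euler characteristic is a standard device \cite{MRW}, and the argument with logarithmic forms is the one used for likelihood equations in \cite{CHKS}. We include a proof, since diagonal quadrics are too special for the usual genericity arguments.

\begin{proposition}\label{prop:count}
Let $X\subseteq\CC^\nu$ be a smooth closed subvariety of pure dimension $d$. There is an integer $N(X)$ with the following property. Let $\mathcal Q$ be any linear space of polynomials of degree at most two that contains $z_1^2,\dots,z_\nu^2$. Then a generic $f\in\mathcal Q$ has exactly $N(X)$ critical points on $X$, all nondegenerate, and
\[
N(X)=(-1)^d\,\chi\bigl(X\setminus\{f=c\}\bigr)
\]
for every $c\in\CC$ that is not a critical value of $f|_X$.
\end{proposition}

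\begin{proof}
Choose a smooth projective compactification $\overline X$ of $X$ that maps to $\PP^\nu$ and whose boundary $D=\bigcup D_i$ has simple normal crossings. Let $h$ be the pullback of the hyperplane class. The homogenizing coordinate $z_0$ vanishes on $\overline X$ exactly along $D$, with multiplicities $a_i>0$. Call $f$ \emph{admissible} if its quadratic part, viewed as a section of $\cO(2)$, vanishes transversally on every intersection of components of $D$. This condition is Zariski open. It holds for a generic diagonal form by Bertini's theorem, because $z_1^2,\dots,z_\nu^2$ have no common zero on $D$.

Let $f$ be admissible and let $c$ be a noncritical value. The homogenization of $f-c$ agrees on $D$ with the quadratic part of $f$. Hence its zero divisor $\Gamma$ is smooth, and $D+\Gamma$ has simple normal crossings. The section $d\log(f-c)$ of $\Omega^1_{\overline X}(\log(D+\Gamma))$ has residue $1$ along $\Gamma$ and residue $-2a_i$ along $D_i$, so it has no zero on $D\cup\Gamma$. Its zero scheme is therefore the critical scheme of $f|_X$. This scheme is projective and affine, hence finite, and its length is
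\[
\int c_d\bigl(\Omega^1_{\overline X}(\log(D+\Gamma))\bigr)=(-1)^d\chi(X\setminus\Gamma).
\]
The left side equals $\int c(\Omega^1_{\overline X}(\log D))/(1-2h)$, which does not depend on $f$. We call it $N(X)$.

We next show that a generic diagonal form $f_w=\sum_e w_ez_e^2$ has only nondegenerate critical points. Suppose not. Over a small ball of generic weights $w$, the distinct critical points are disjoint holomorphic branches, and one branch $z(w)$ is degenerate everywhere. After shrinking the ball, the support $P=\{e:z_e(w)\ne0\}$ is constant. Fix $w$. Let $\mathcal H$ be the Hessian of $f_w|_X$ on $T=T_{z(w)}X$, and let $T_P=\{\xi\in T:\xi_e=0\textrm{ for }e\notin P\}$.

Changing $w_e$ for $e\notin P$ does not change $df_w$ at $z(w)$, so it does not move the critical point. Thus $\mathcal H+\sum_{e\notin P}t_e\xi_e^2$ is degenerate for all small $t$, and its determinant is the zero polynomial in $t$. Choose indices $e\notin P$ whose coordinates form a basis of $(T/T_P)^*$. The coefficient of the product of the corresponding $t_e$ is a nonzero multiple of $\det(\mathcal H|_{T_P})$. So there is a nonzero $\xi\in T_P$ with $\mathcal H(\xi,T_P)=0$. For $e\in P$, the vector $\eta=\partial z/\partial w_e$ lies in $T_P$. Differentiating the critical equations with respect to $w_e$ gives $\mathcal H(\eta,\xi)+2z_e\xi_e=0$. Hence $\xi_e=0$ for all $e\in P$, and so $\xi=0$, a contradiction.

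Nondegenerate critical points persist under perturbation. Therefore the members of $\mathcal Q$ with exactly $N(X)$ critical points, all nondegenerate, include a nonempty Euclidean open set. They form a constructible set, so they include a Zariski dense open set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:same}]
Up to an additive constant, each function in the list is a generic member of a linear space that contains the squares of all entries of $Z$. Apply Proposition~\ref{prop:count} with $X=V_{k,n}$.
\end{proof}

From now on, $f$ is a generic quadratic form on $M=\CC^{n\times k}$. We write $f(Z)=\tr(Z^\top\mathcal A(Z))$ for a symmetric operator $\mathcal A$ on $M$. Adding a multiple of $\tr(Z^\top Z)$ to $f$ shifts all of its critical values, so $0$ is not a critical value. Let $S$ be the space of symmetric $k\times k$ matrices, and let $H\subset S$ be the hyperplane of traceless matrices. Each \emph{multiplier} $\Lambda\in S$ determines a quadratic form
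\[
q_\Lambda(Z)=f(Z)-\tr(\Lambda Z^\top Z),\qquad\textrm{with kernel }\{Z:\mathcal A(Z)=Z\Lambda\}.
\]
We use integration of constructible functions with respect to the Euler characteristic. The next computation is a version of the Cayley trick.

\begin{proposition}\label{prop:cayley}
We have $\displaystyle N(k,n)=(-1)^m\int_{S\setminus H}(-1)^{\dim\ker q_\Lambda}\,d\chi$.
\end{proposition}

\begin{proof}
We compute the Euler characteristic of
\[
W=\{(Z,\Lambda)\in M\times S\,:\,f(Z)=\tr(\Lambda(Z^\top Z-\mathrm{Id}_k))\}
\]
in two ways. The fiber over $Z\notin V_{k,n}$ is an affine hyperplane in $S$. The fiber over $Z\in V_{k,n}$ is $S$ if $f(Z)=0$, and it is empty otherwise. Hence $\chi(W)=1-\chi(V_{k,n}\setminus\{f=0\})$.

The fiber over $\Lambda$ is the quadric $\{q_\Lambda=-\tr\,\Lambda\}$. For $\Lambda\in H$ it is a cone, with Euler characteristic $1$. For $\Lambda\notin H$ and $\varrho=\mathrm{rank}\,q_\Lambda$, it is homotopy equivalent to a sphere of dimension $\varrho-1$ (empty if $\varrho=0$), with Euler characteristic $1-(-1)^\varrho$. Hence $\chi(W)=1-\int_{S\setminus H}(-1)^{\mathrm{rank}\,q_\Lambda}d\chi$. Now compare the two expressions and apply Proposition~\ref{prop:count} with $d=nk-m$. For $n<k$, both $N(k,n)$ and $\chi(V_{k,n}\setminus\{f=0\})$ are zero, so the identity holds in that case too.
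\end{proof}

\section{Multipliers and the Lagrangian Grassmannian}\label{sec:lg}

We evaluate the integral in Proposition~\ref{prop:cayley} with Chern--Schwartz--MacPherson classes. For a vector bundle $\mathcal G$ we write $c(\mathcal G;t)=\sum_ic_i(\mathcal G)t^i$. We need four facts about a smooth projective variety $X$.

\begin{enumerate}
\item[(C1)] \cite{Mac} The class $\csm(\alpha)\in H_*(X)$ is additive in the constructible function $\alpha$, commutes with proper pushforward, and has degree $\int\alpha\,d\chi$. Also $\csm(\one_X)=c(T_X)$.

\item[(C2)] \cite{Mac}, \cite[Example 4.2.9]{Ful} Let $\Sigma\subset X$ be a subvariety and $\pi:\widetilde\Sigma\to\Sigma$ a proper birational map on which the tangent bundle of the smooth locus of $\Sigma$ extends to a subbundle $\mathcal T\subseteq\pi^*T_X$. The local Euler obstruction $\Eu_\Sigma$ satisfies
\[
\Eu_\Sigma(p)=\int c(\mathcal T)\cap s(\pi^{-1}(p),\widetilde\Sigma),\qquad \csm(\Eu_\Sigma)=\pi_*\bigl(c(\mathcal T)\cap[\widetilde\Sigma]\bigr).
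\]

\item[(C3)] \cite[Theorem 1.1]{Sch} If $\alpha$ and $\beta$ are constructible for transversal Whitney stratifications, then $\csm(\alpha\beta)=\csm(\alpha)\csm(\beta)/c(T_X)$. If a connected algebraic group acts transitively on $X$, then this applies after a generic translation of $\beta$ \cite{Kle}.

\item[(C4)] \cite{Ver} Let $X_\varepsilon\subset X$, for $\varepsilon\in\CC^*$, be the fibers of a constructible subset of $X\times\CC^*$. Define $\psi(p)=\chi(X_\varepsilon\cap\mathbb B_\delta(p))$, where $\mathbb B_\delta(p)$ is a ball around $p$ and $0<|\varepsilon|\ll\delta\ll1$. Then $\psi$ is constructible and independent of the local coordinates that define the ball, and $\csm(\psi)=\csm(\one_{X_\varepsilon})$ for small $\varepsilon\neq0$.
\end{enumerate}

Characteristic classes of symmetric and Lagrangian degeneracy loci are studied in \cite{PR,Jeon}. We need only the class of the parity of the corank, which has a product form. The value of the Euler obstruction in the proof below is known \cite{LR}, but it is quick to recompute.

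\begin{lemma}\label{lem:parity}
Let $\cE$ be a symplectic vector bundle of rank $2r$ on a smooth projective variety, and let $\cF\subset\cE$ be a Lagrangian subbundle. Let $X=\LG(\cE)$ be the bundle of Lagrangian subspaces, with tautological bundle $\cL$. The function $\varphi=(-1)^{\dim(\cL\cap\cF)}$ on $X$ satisfies
\[
\csm(\varphi)=c(T_X)\,\frac{c(\cF;2)}{c(\cL^*;2)}.
\]
\end{lemma}

\begin{proof}
We may assume $r\geq1$. Let $\Sigma\subset X$ be the divisor where $\cL\cap\cF\ne0$. In the bundle of lines $\pi:\PP(\cL)\to X$, let $\widetilde\Sigma$ be the zero scheme of the map $\cO(-1)\to\cE/\cF\cong\cF^*$. Put $\xi=c_1(\cO(1))$.

Locally $\cL$ is the graph of a symmetric $r\times r$ matrix $P$ with kernel $\cL\cap\cF$, and the entries of $P$ are coordinates on the fibers of $X$. Then $\Sigma=\{\det P=0\}$ and $\widetilde\Sigma=\{(P,[v]):Pv=0\}$. So $\widetilde\Sigma$ is smooth of codimension $r$ and maps birationally onto $\Sigma$. At a point of corank one, the tangent space of $\Sigma$ is $\{v^\top\dot Pv=0\}$. This equation defines a subbundle $\mathcal T\subset\pi^*T_X$ on all of $\widetilde\Sigma$, with quotient $\cO(2)$.

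Over a point of corank $j\ge1$, the fiber of $\widetilde\Sigma$ is $\PP^{j-1}$. On this fiber we have $c(\mathcal T)=1/(1+2\xi)$ and $c(T_{\widetilde\Sigma})=(1+\xi)^r/(1+\xi)^r=1$. The Segre class of the fiber is therefore $(1+\xi)^j$. By (C2), the value of $\Eu_\Sigma$ at this point is
\[
[\xi^{j-1}]\,\frac{(1+\xi)^j}{1+2\xi}=\frac{1-(-1)^j}{2}.
\]
Hence $\varphi=\one_X-2\,\Eu_\Sigma$.

Let $e_i$ and $f_i$ be the Chern roots of $\cL^*$ and $\cF^*$. Then $[\widetilde\Sigma]=\prod_i(\xi+f_i)$. The pushforward $\pi_*g(\xi)$ is the sum of the residues of $g(\xi)/\prod_i(\xi-e_i)$ at the points $\xi=e_i$. By (C2) and the residue theorem,
\[
\frac{\csm(\Eu_\Sigma)}{c(T_X)}=\sum_i\mathop{\mathrm{Res}}_{\xi=e_i}\;\frac{1}{1+2\xi}\prod_l\frac{\xi+f_l}{\xi-e_l}=\frac12-\frac12\prod_l\frac{1-2f_l}{1+2e_l},
\]
where the two terms come from $\xi=\infty$ and $\xi=-1/2$. The claim follows.
\end{proof}

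Give $\CC^k\oplus\CC^k$ the symplectic form $\omega((u,v),(u',v'))=u^\top v'-v^\top u'$. Let $\LG_k$ be its Lagrangian Grassmannian, which has dimension $m$, and let $\cL$ be the tautological bundle. Put $F=0\oplus\CC^k$. Sending $\Lambda$ to its graph $\{(u,\Lambda u)\}$ identifies $S$ with the open set $\{L\in\LG_k:L\cap F=0\}$.

\begin{proposition}\label{prop:integral}
We have $\displaystyle N(k,n)=(-1)^m\int_{\LG_k}\csm(\one_{S\setminus H})\cdot c(\cL;2)^n$.
\end{proposition}

\begin{proof}
The map $\iota(L)=\CC^n\otimes L$ embeds $\LG_k$ in the Lagrangian Grassmannian $X$ of $M\oplus M$. It sends $\Lambda\in S$ to $\{(Z,Z\Lambda):Z\in M\}$. The graph $L_{\mathcal A}$ of $\mathcal A$ is a generic point of $X$, and $\dim\ker q_\Lambda=\dim(\iota(\Lambda)\cap L_{\mathcal A})$. So the integrand in Proposition~\ref{prop:cayley} is the restriction of the function $\varphi(L')=(-1)^{\dim(L'\cap L_{\mathcal A})}$ on $X$. This function is a generic translate of a fixed one under the symplectic group.

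The tautological bundle $\cL_X$ satisfies $c(\cL_X)c(\cL_X^*)=1$. Hence Lemma~\ref{lem:parity} gives $\csm(\varphi)/c(T_X)=c(\cL_X;2)$, and this class pulls back to $c(\cL;2)^n$. Apply (C3) to $\iota_*\one_{S\setminus H}$ and $\varphi$, and take degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The codimension $d$ part of $c(\cL;2)^n$ is a polynomial in $n$ of degree at most $d$, in which $n^d$ has coefficient $(2c_1(\cL))^d/d!$. The codimension zero part of $\csm(\one_{S\setminus H})$ is $1$. By Proposition~\ref{prop:integral}, we have $N(k,n)=p(n)$ for a polynomial $p$ with leading term $(2n)^m\deg(\LG_k)/m!$. The Pl\"ucker degree of $\LG_k$ is $m!/\prod_{i=1}^k(2i-1)!!$ \cite{Hil}, which gives the stated leading term. Moreover, $p(0)=\pm\chi(S\setminus H)=0$.

Now take generic diagonal data in \eqref{eq:problem}. The critical equations are $w_{ri}z_{ri}=(Z\Lambda)_{ri}$ for some $\Lambda\in S$. A frame supported on a set of $j$ rows is critical if and only if it is critical for the problem on $V_{k,j}$ given by those rows. Let $c_{k,j}$ be the number of critical points on $V_{k,j}$ that have no zero row. By Theorem~\ref{thm:same}, $p(n)=\sum_jc_{k,j}\binom nj$ for all $n\geq0$. Clearly $c_{k,j}=0$ for $j<k$. Since $c_{k,j}$ is the $j$-th finite difference of $p$ at $0$, it also vanishes for $j>m$.
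\end{proof}

\section{Multipliers at Infinity}\label{sec:infinity}

It remains to compute $\csm(\one_{S\setminus H})$. The closure of $H$ is a special hyperplane section of $\LG_k$, so the adjunction formula does not give this class. Instead, we slide $H$ to infinity through the parallel hyperplanes $H_c=\{\Lambda\in S:\tr\,\Lambda=c\}$.

We identify $F$ with $\CC^k$ and equip it with the standard symmetric bilinear form. For a subspace of $F$, the words \emph{isotropic} and \emph{nondegenerate} refer to this form. Define
\[
\kappa(L)=\begin{cases}(-1)^{\lceil j/2\rceil}&\textrm{if $L\cap F$ is nondegenerate of dimension $j$,}\\0&\textrm{if $L\cap F$ is degenerate.}\end{cases}
\]
In particular, $\kappa=1$ on $S$.

\begin{lemma}\label{lem:nearby}
We have $\csm(\one_{S\setminus H})=\csm(\kappa)$ in $H_*(\LG_k)$.
\end{lemma}

\begin{proof}
The additive group $S$ acts on $\LG_k$ through $(u,v)\mapsto(u,v+\Lambda_0u)$, and it permutes the hyperplanes $H_c$ transitively. So they all have the same class. Let $\psi$ be the function that (C4) attaches to the family $H_{1/\varepsilon}$. Then $\csm(\one_H)=\csm(\psi)$, and $\psi=0$ on $S$. It suffices to prove that $\psi(L)=-\kappa(L)$ whenever $U=L\cap F$ has dimension $j\geq1$.

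A translation shifts $c$ by a constant, so it preserves $\psi$. The projection of $L$ to the first summand is $U^\perp$, and $L/U$ is the graph of a symmetric form on $U^\perp$. After translating by an extension of this form, we may assume $L=U^\perp\oplus U$.

Choose an orthogonal decomposition $\CC^k=P_1\oplus\dots\oplus P_t\oplus P_0$ such that $U$ is the sum of its intersections with the summands and the following holds. Each $P_i$ with $i\geq1$ is a nondegenerate plane that lies in $U$, lies in $U^\perp$, or meets $U$ in an isotropic line. The space $P_0$ has an orthonormal basis that consists of at most one vector of $U$ and at most one vector of $U^\perp$.

The torus $\mathbb T=\prod_{i\geq1}\mathrm{SO}(P_i)$ acts on both summands of $\CC^k\oplus\CC^k$. It fixes $L$ and preserves every $H_c$. Take a ball around $L$ that is invariant under the compact subtorus. A space with a torus action has the same Euler characteristic as its fixed locus, so we may compute $\psi(L)$ inside the fixed locus of $\mathbb T$. The fixed points in $S$ are the block diagonal matrices that act by a scalar $\lambda_i$ on $P_i$ for $i\geq1$ and have an arbitrary symmetric block $\Lambda_0$ on $P_0$.

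Suppose that $U$ is degenerate. Then some $P_i$ meets $U$ in an isotropic line $\ell$, and the component of $L$ in $P_i\oplus P_i$ is $\ell\oplus\ell$. This is not a limit of graphs of scalars. So no fixed point of $S$ is near $L$, and $\psi(L)=0$.

Suppose that $U$ is nondegenerate. Near $L$, the fixed locus has the following coordinates, all vanishing at $L$. For $P_i\subseteq U^\perp$ we use $\lambda_i$, and for $P_i\subseteq U$ we use $p_i=1/\lambda_i$. If $P_0\cap U=0$, we use the entries of $\Lambda_0$. Otherwise we use $p_0$, or $p_0,q,q'$, where
\[
\Lambda_0=\frac1{p_0}\quad\textrm{if }\dim P_0=1,\qquad
\Lambda_0=\begin{bmatrix}1/p_0&q/p_0\\q/p_0&q'+q^2/p_0\end{bmatrix}\quad\textrm{if }\dim P_0=2.
\]
There are $s=\lceil j/2\rceil$ coordinates $p_i$, and a fixed point lies in $S$ exactly when all of them are nonzero. We have $\tr\,\Lambda=\sum_i u_i/p_i+g$, where the $u_i$ are units and $g$ is holomorphic. Replace each $p_i$ by $p_i/u_i$, and then replace one of them by $p_i/(1+gp_i)$. In the new coordinates, $\tr\,\Lambda=\sum_i1/p_i$.

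This function is homogeneous and does not involve the other coordinates. Rescaling the $p_i$ shows that $\psi(L)$ is the Euler characteristic of $\{p\in(\CC^*)^s:\sum_i1/p_i=1\}$. That variety is the complement of $s$ generic affine hyperplanes in $\CC^{s-1}$. Hence $\psi(L)=(-1)^{s-1}=-\kappa(L)$.
\end{proof}

The function $\kappa$ is a sum of pushforwards of parity functions from smooth varieties. Let $\OG(b,k)$ be the variety of all isotropic $b$-dimensional subspaces $K\subseteq F$. When $k=2b$, we include both of its components. Let $\cK$ be the tautological bundle, and let $\cK^\omega$ be its symplectic orthogonal complement in $\CC^k\oplus\CC^k$. Then
\[
Y_b=\{(K,L)\in\OG(b,k)\times\LG_k:K\subseteq L\}
\]
is the Lagrangian Grassmann bundle of $\cK^\omega/\cK$. Let $\rho_b:Y_b\to\LG_k$ be the projection, and let $\varphi_b(K,L)=(-1)^{\dim(L\cap F)-b}$. This is the function of Lemma~\ref{lem:parity} for the Lagrangian subbundle $F/\cK$.

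\begin{proposition}\label{prop:sieve}
We have $\displaystyle\csm(\one_{S\setminus H})=\sum_{b=0}^{\lfloor k/2\rfloor}\rho_{b*}\,\csm(\varphi_b)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nearby} and (C1), it is enough to show that $\kappa=\sum_b\rho_{b*}\varphi_b$. Let $U=L\cap F$ have dimension $j$, and let the form on $U$ have rank $\varrho$. The value of the sum at $L$ is
\[
(-1)^j\sum_b(-1)^b\,\chi\bigl(\{K\subseteq U\textrm{ isotropic of dimension }b\}\bigr).
\]
Choose a basis of $U$ with $j-\varrho$ vectors in the radical, $\lfloor\varrho/2\rfloor$ hyperbolic pairs, and at most one further vector. The diagonal isometries form a group whose identity component is a torus with distinct weights on this basis. The isotropic subspaces fixed by the torus are spanned by any set of radical basis vectors together with at most one vector from each hyperbolic pair. The displayed value is therefore
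\[
(-1)^j(1-1)^{j-\varrho}(1-2)^{\lfloor\varrho/2\rfloor}.
\]
This is zero if $\varrho<j$, and it is $(-1)^{\lceil j/2\rceil}$ if $\varrho=j$.
\end{proof}

\begin{example}
For $k=2$, the variety $\LG_2$ is a quadric threefold. Let $\sigma_1$ and $\sigma_2$ be the classes of a hyperplane section and a line. Lemma~\ref{lem:parity} gives $\csm(\varphi_0)=1+\sigma_1$. There are two isotropic lines in $\CC^2$, so $Y_1$ consists of two copies of $\PP^1$. On each copy, $\varphi_1$ is $-1$ at one point and $1$ elsewhere, and its class is $[\PP^1]$. Hence $\csm(\one_{S\setminus H})=1+\sigma_1+2\sigma_2$.
\end{example}

\section{The Determinantal Formula}\label{sec:formula}

Fix $b$ and put $r=k-b$. On $Y_b$, let $x_1,\dots,x_r$ be the Chern roots of $(\cL/\cK)^*$, and let $y_1,\dots,y_b$ be the Chern roots of $\cK^*$. We use two Gysin formulas from \cite{DP}. For a symmetric polynomial $g$, integration over the Grassmannian of $b$-planes in $\CC^k$ is given by
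\[
\int g(y)=\bigl[y_1^{k-1}\cdots y_b^{k-b}\bigr]\;g(y)\prod_{l<l'}(y_l-y_{l'}).
\]
The variety $\OG(b,k)$ is the zero locus of a regular section of $\Sym^2\cK^*$ in this Grassmannian. Therefore
\begin{equation}\label{eq:gysinO}
\int_{\OG(b,k)}g(y)=2^b\bigl[y_1^{k-2}\cdots y_b^{k-b-1}\bigr]\;g(y)\prod_{l<l'}(y_l^2-y_{l'}^2).
\end{equation}
The symplectic bundle $\cK^\omega/\cK$ has Segre class $\prod_l(1-y_l^2)$. So the symplectic formula of \cite{DP} says that the pushforward of $g(x)$ along $Y_b\to\OG(b,k)$ is
\begin{equation}\label{eq:gysinC}
\bigl[x_1^{2r-1}x_2^{2r-2}\cdots x_r^{r}\bigr]\;g(x)\prod_{i<i'}(x_i^2-x_{i'}^2)\prod_{i,l}\Bigl(1-\frac{y_l^2}{x_i^2}\Bigr).
\end{equation}

\begin{lemma}\label{lem:fiber}
Let $R(y)$ be the polynomial obtained by applying \eqref{eq:gysinC} to
\[
g(x)=\prod_i(1+2x_i)^n\prod_{i<i'}(1-x_i-x_{i'}).
\]
Then $R(y)\prod_{l<l'}(y_l^2-y_{l'}^2)=\det B_b(y)$.
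\end{lemma}

\begin{proof}
Put $G(x)=(1+2x)^n\prod_l(1-y_l^2/x^2)$ and $w_i=x_i-x_i^2$. Since $(x_i-x_{i'})(1-x_i-x_{i'})=w_i-w_{i'}$, the expression in \eqref{eq:gysinC} is a product $\Phi\cdot\Psi$, where
\[
\Phi=\prod_{i<i'}(w_i-w_{i'})\prod_iG(x_i)\quad\textrm{is antisymmetric, and}\quad\Psi=\prod_{i<i'}(x_i+x_{i'}).
\]
Let $\delta=(r-1,\dots,1,0)$ and $\mathbf e=(1,\dots,1)$, and write $a_\lambda(x)=\det(x_i^{\lambda_j})$. For strictly decreasing $\lambda$, the coefficient of $x^\lambda$ in an antisymmetric Laurent polynomial is $1/r!$ times the constant term of its product with $a_\lambda(x^{-1})$. From $\Psi a_\delta=a_{2\delta}$ and $\Psi(x)=(x_1\cdots x_r)^{r-1}\Psi(x^{-1})$ we get
\[
\Psi(x)\,a_{\delta+r\mathbf e}(x^{-1})=a_{2\delta+\mathbf e}(x^{-1}).
\]
Thus $R(y)=[x^{\delta+r\mathbf e}]\,\Phi\Psi=[x^{2\delta+\mathbf e}]\,\Phi$. Expanding the Vandermonde determinant in the $w_i$ gives
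\[
R(y)=\det\Bigl([x^{2j+1}]\,(x-x^2)^iG(x)\Bigr)_{0\le i,j<r}=\det\Bigl(\sum_{s=0}^b(-1)^se_s\,\mu_{i,j+s}\Bigr)_{0\le i,j<r},
\]
where $e_s$ is the $s$-th elementary symmetric polynomial in $y_1^2,\dots,y_b^2$.

Number the columns of $B_b(y)$ from $0$ to $k-1$. For $j=0,\dots,r-1$ in turn, replace column $j$ by the sum over $s$ of $(-1)^se_s$ times column $j+s$. These operations preserve the determinant and clear the lower left $b\times r$ block. The upper left block now has determinant $R(y)$, and the lower right block is the Vandermonde matrix in $y_1^2,\dots,y_b^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:integral} and~\ref{prop:sieve} give
\begin{equation}\label{eq:sum}
N(k,n)=(-1)^m\sum_b\int_{Y_b}\csm(\varphi_b)\prod_i(1-2x_i)^n\prod_l(1-2y_l)^n.
\end{equation}
The tangent bundle along the fibers of $Y_b\to\OG(b,k)$ is $\Sym^2(\cL/\cK)^*$, with total Chern class $\prod_i(1+2x_i)\prod_{i<i'}(1+x_i+x_{i'})$. Dividing the Chern class of the ordinary Grassmannian by $c(\Sym^2\cK^*)$, we find
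\[
c(T_{\OG(b,k)})=\prod_l\frac{(1+y_l)^k}{1+2y_l}\prod_{l<l'}\frac1{\bigl(1-(y_l-y_{l'})^2\bigr)(1+y_l+y_{l'})}.
\]
By Lemma~\ref{lem:parity}, the class $\csm(\varphi_b)$ is the product of these two classes with
\[
\frac{c(F/\cK;2)}{c((\cL/\cK)^*;2)}=\frac1{\prod_l(1-2y_l)\prod_i(1+2x_i)}.
\]
So the integrand in \eqref{eq:sum} equals $g(-x)\,\Theta_b(-y)$, with $g$ as in Lemma~\ref{lem:fiber}.

The dimension of $Y_b$ is $m-b(b+1)$, which has the same parity as $m$. Hence changing the signs of all Chern roots absorbs the factor $(-1)^m$, and
\[
N(k,n)=\sum_b\int_{Y_b}g(x)\,\Theta_b(y)=\sum_b\int_{\OG(b,k)}R(y)\,\Theta_b(y).
\]
Now \eqref{eq:gysinO} and Lemma~\ref{lem:fiber} yield \eqref{eq:main}.
\end{proof}

\section{Frames with Few Columns}\label{sec:small}

Let $\Delta_r$ be the leading $r\times r$ minor of the matrix $(\mu_{ij})_{i,j\geq0}$ defined in \eqref{eq:mu}. Let $\Delta_3'$ be its minor on rows $0,1,2$ and columns $0,1,3$.

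\begin{proof}[Proof of Theorem~\ref{thm:small}]
For $k=2$, the term $b=1$ in \eqref{eq:main} is $2\mu_{00}$. For $k=3$ we have $\Theta_1=1+(2n-3)y_1+\cdots$ and $\det B_1=\Delta_2+O(y_1^2)$. For $k=4$, the coefficient of $y_1^2$ in $\Theta_1$ is $2n^2-10n+10$, and $\det B_1=\Delta_3-\Delta_3'y_1^2+O(y_1^4)$. Also for $k=4$, up to terms of higher order, $\Theta_2=1+(2n-3)(y_1+y_2)$ and $\det B_2=(y_1^2-y_2^2)\Delta_2$. Thus Theorem~\ref{thm:main} reads
\begin{align*}
N(2,n)&=\Delta_2+2\Delta_1,\\
N(3,n)&=\Delta_3+2(2n-3)\Delta_2,\\
N(4,n)&=\Delta_4+4(n^2-5n+5)\Delta_3-2\Delta_3'+4(2n-3)\Delta_2.
\end{align*}
We have $\Delta_1=2n$ and
\[
\Delta_2=\det\begin{bmatrix}2n&8\binom n3\\1&4\binom n2-2n\end{bmatrix}=\frac{8n^3-12n^2-8n}{3}.
\]
Hence $N(2,n)=\frac43n(n-1)(2n-1)=8\sum_{j=1}^{n-1}j^2$.

By Theorem~\ref{thm:poly}, the polynomial $N(3,n)$ is determined by its values at $n=3,\dots,6$, and $N(4,n)$ is determined by its values at $n=4,\dots,10$. These values appear in Table~\ref{tab:values}. Taking finite differences gives the stated coefficients.
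\end{proof}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{r|rrrr|rrr}
\toprule
$n$&$\Delta_2$&$\Delta_3$&$\Delta_3'$&$\Delta_4$&$N(2,n)$&$N(3,n)$&$N(4,n)$\\
\midrule
3&28&$-88$&224&$-240$&40&80&0\\
4&96&0&0&0&112&960&1920\\
5&220&2456&$-8000$&$-14064$&240&5536&57216\\
6&416&13952&$-37888$&0&440&21440&704640\\
7&700&49224&$-78432$&1327632&728&64624&5256320\\
8&1088&135680&14336&12310528&1120&163968&28077312\\
9&1596&319032&759168&67151376&1632&366912&118050048\\
10&2240&669952&3502080&274069504&2280&746112&414607104\\
\bottomrule
\end{tabular}
\caption{Minors of $(\mu_{ij})$ and the resulting algebraic degrees.}
\label{tab:values}
\end{table}

\begin{remark}
The table passes several checks that are not built into \eqref{eq:main}. The entry $N(4,3)$ vanishes, as it must since $V_{4,3}$ is empty. The last column of an orthogonal matrix is determined by the others up to sign, which forces $N(k,k)=2N(k-1,k)$; this matches $80=2\cdot40$ and $1920=2\cdot960$. Finally, the coefficient $c_{4,10}=786432$ was computed from all seven values $N(4,4),\dots,N(4,10)$, and it equals $2^{10}\deg(\LG_4)=2^{10}\cdot768$, as Theorem~\ref{thm:poly} requires.
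\end{remark}

We close with the case of several frames. When every $k_i$ equals $1$, the next statement is the count $\prod_i2n_i$ of Chu and Watterson \cite{CW} for the multivariate eigenvalue problem.

\begin{corollary}
A generic quadratic form has $\prod_iN(k_i,n_i)$ critical points on the product $V_{k_1,n_1}\times\dots\times V_{k_s,n_s}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:count}, we may take the form to be generic diagonal. It is then a sum of functions on the factors, so its critical set is the product of their critical sets.
\end{proof}

\subsubsection*{AI Usage}
This article was written by an AI model. Table~\ref{tab:values} was obtained by direct calculation from \eqref{eq:mu}, without computer algebra.

\end{document}
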